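# A short self-contained proof of the Gaussian small deviation inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Paouris–Valettas small deviation inequality for integrable convex functions of a Gaussian vector, with the optimal constant. The only tools are Itô's formula and the existence theorem for ordinary differential equations. We steer a Brownian motion into two sublevel sets of the function, using drifts whose energy is bounded on every path. We then average the two drifts and take a union bound. Ehrhard's inequality, which contains the difficulty in the earlier proofs, is not assumed: it comes out of the argument in a few lines.

## 1. Introduction

Let $Z$ be a standard Gaussian vector in $\mathbb R^n$, with law $\gamma$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

**Theorem.** *Let $f:\mathbb R^n\to\mathbb R$ be convex with $\mathbb E|f(Z)|<\infty$. Let $M$ be a median of $f(Z)$, and put $m=\mathbb E(f(Z)-M)_+$. Then*
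$$
\mathbb P\big(f(Z)-M<-tm\big)\le \Phi\Big(-\frac{t}{\sqrt{2\pi}}\Big)\qquad\text{for all }t>0 .
$$

### Previous results

Paouris and Valettas [PV, Theorem 2.1] proved this with the smaller constant $\sqrt{2\pi}/32$ in place of $1/\sqrt{2\pi}$. Valettas [V, Theorem 2.15] shortened the deduction and obtained the constant above, which is attained by nonconstant affine functions. Both proofs quote Ehrhard's inequality [Eh]:
$$
\Phi^{-1}\big(\gamma(\lambda A+(1-\lambda)B)\big)\ge \lambda\,\Phi^{-1}(\gamma(A))+(1-\lambda)\,\Phi^{-1}(\gamma(B)).
$$
Nearly all of the work lies in that inequality. To my knowledge, the simplest complete proof of the Theorem so far is Valettas's deduction preceded by one of the proofs of Ehrhard's inequality, such as Borell's [B2] or van Handel's [vH].

There are two more recent approaches to the finite-variance version. Chen [C] avoids Ehrhard's inequality and uses the Boué–Dupuis formula to prove
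$$
\mathbb P\Big(f(Z)\le \mathbb Ef(Z)-t\sqrt{\operatorname{Var}f(Z)}\Big)\le e^{-t^2/2}.
$$
This bound does not give the Theorem, because $m$ can be arbitrarily small compared with the standard deviation, which may even be infinite. Huang, Tang and Wang [HTW] obtain the exact mean–variance bound by first proving an Ehrhard-type inequality for Cauchy-type measures.

### What is new

The statement is known, and the contribution is its proof. The proof rests on two observations which, as far as I know, have not been used for this problem or for Ehrhard's inequality.

1. Let a set have measure $\Phi(a)$ and negligible boundary. The best probability of steering Brownian motion into it, with energy at most $r^2$ on every path, is $\Phi(a+r)$, *whatever the shape of the set*. This follows from completing one square (Section 2).
2. For large $r$, a union bound loses almost nothing on the $\Phi^{-1}$ scale. Averaging two such drifts therefore gives Ehrhard's inequality (Section 3).

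One integration then gives the Theorem (Section 4). Sections 2–4 are the complete proof. They work directly with sets, require no smoothing of indicators or derivative estimates, and quote no geometric or functional inequality for Gaussian measure. Section 6 compares the argument with earlier ones and credits the ideas it borrows.

## 2. Steering with a fixed budget

Fix a standard Brownian motion $(W_t)_{0\le t\le1}$ in $\mathbb R^n$. A *drift with budget $r>0$* is a continuous adapted $\mathbb R^n$-valued process $(u_t)_{0\le t<1}$ such that, on every path,
$$
\int_0^t|u_s|^2\,ds<r^2\qquad\text{for all }t<1 .
$$
Put $X^u_t=W_t+\int_0^tu_s\,ds$. Since $\int_0^1|u_s|\,ds\le r$, this process is defined and continuous on all of $[0,1]$.

**Lemma.** *Let $S\subset\mathbb R^n$ have measure $\gamma(S)=\Phi(a)$ with $a\in\mathbb R$, and let $r>0$.*

*(i) If $S$ is open, every drift with budget $r$ satisfies $\mathbb P(X_1^u\in S)\le\Phi(a+r)$.*

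*(ii) If $S$ is closed, some drift with budget $r$ satisfies $\mathbb P(X_1^u\in S)\ge\Phi(a+r)$.*

**Proof.** For $t<1$, the function $p(t,x)=\mathbb P(x+\sqrt{1-t}\,Z\in S)$ is smooth, takes values in $(0,1)$, and solves $\partial_tp+\frac12\Delta p=0$. Write $p=\Phi(v)$. Since $\Phi''(y)=-y\varphi(y)$,
$$
\partial_tv+\tfrac12\Delta v=\tfrac12\,v\,|\nabla v|^2,\qquad v(0,0)=a. \tag{1}
$$
Given a drift $u$ with budget $r$, write $X=X^u$ and set
$$
\rho_t=\Big(r^2-\int_0^t|u_s|^2ds\Big)^{1/2}\in(0,r],\qquad Y_t=v(t,X_t)+\rho_t .
$$
Thus $\rho_t$ is the remaining budget, and $Y_0=a+r$. By Itô's formula and (1), with $v$ and $\nabla v$ evaluated at $(t,X_t)$,
$$
dY=\nabla v\cdot dW+\Big(\tfrac12v|\nabla v|^2+u\cdot\nabla v-\frac{|u|^2}{2\rho}\Big)dt .
$$
Also $d\Phi(Y)=\varphi(Y)\big(dY-\tfrac12(v+\rho)|\nabla v|^2dt\big)$. The terms $\frac12v|\nabla v|^2$ cancel, and the rest is a square:
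$$
d\Phi(Y)=\varphi(Y)\Big(\nabla v\cdot dW-\frac{|u-\rho\nabla v|^2}{2\rho}\,dt\Big).
$$
So $\Phi(Y)$ is a local supermartingale on $[0,1)$, and a local martingale if $u=\rho\nabla v$. It is bounded, so for $t<1$,
$$
\mathbb E\,\Phi(Y_t)\le\Phi(a+r),\qquad\text{with equality if }u=\rho\nabla v. \tag{2}
$$

(i) Suppose $S$ is open. On a path with $X_1\in S$, a ball of fixed radius about $X_t$ lies in $S$ for all $t$ near $1$. Hence $p(t,X_t)\to1$, so $Y_t\to+\infty$ and $\Phi(Y_t)\to1$. Fatou's lemma and (2) give (i).

(ii) Suppose $S$ is closed. On a path with $X_1\notin S$, we similarly have $p(t,X_t)\to0$. As $\rho\le r$, it follows that $\Phi(Y_t)\to0$. If $u=\rho\nabla v$, then (2) and Fatou's lemma for $1-\Phi(Y_t)$ give $\mathbb P(X_1\notin S)\le1-\Phi(a+r)$, as required.

To construct such a drift, solve for each Brownian path the ordinary differential equation
$$
\dot U=\rho\,\nabla v(t,W_t+U),\qquad \dot\rho=-\tfrac12\,\rho\,|\nabla v(t,W_t+U)|^2,\qquad (U_0,\rho_0)=(0,r).
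$$
The right side is continuous for $t<1$ and locally Lipschitz in $(U,\rho)$. While the solution exists, the second equation gives $0<\rho\le r$, and the two equations together give $\frac{d}{dt}\rho^2=-|\dot U|^2$. Hence
$$
\int_0^t|\dot U_s|^2ds=r^2-\rho_t^2<r^2 .
$$
In particular $|U_t|\le r$, so the solution stays bounded and exists on all of $[0,1)$. It is adapted, since its value at time $t$ is a continuous function of $W|_{[0,t]}$. Thus $u=\dot U$ is a drift with budget $r$, its remaining budget is $\rho$, and $u=\rho\nabla v$. ∎

For example, if $S=\{x_1\le a\}$, the drift just constructed is the constant $-re_1$.

## 3. Averaging two drifts

**Proposition** (Ehrhard's inequality). *Let $A,B$ be closed and $C$ open, with Gaussian measures $\Phi(a),\Phi(b),\Phi(c)$, where $a,b,c\in\mathbb R$. If $0<\lambda<1$ and $\lambda A+(1-\lambda)B\subset C$, then $\lambda a+(1-\lambda)b\le c$.*

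**Proof.** Put $\delta=\lambda a+(1-\lambda)b-c$, and let $R>\max(a,b)$. By Lemma (ii), there are drifts $u^A$ and $u^B$, with budgets $R-a$ and $R-b$, such that
$$
\mathbb P\big(X_1^{u^A}\notin A\big)\le\Phi(-R),\qquad \mathbb P\big(X_1^{u^B}\notin B\big)\le\Phi(-R).
$$
By the triangle inequality in $L^2[0,t]$, the drift $u=\lambda u^A+(1-\lambda)u^B$ has budget $R-c-\delta$. Moreover $X_1^u=\lambda X_1^{u^A}+(1-\lambda)X_1^{u^B}$. Lemma (i) and the union bound therefore give
$$
\Phi(-R+\delta)\le\mathbb P(X_1^u\notin C)\le2\,\Phi(-R).
$$
If $\delta>0$, this is false for large $R$, because
$$
\Phi(-R+\delta)=\int_R^\infty e^{\delta x-\delta^2/2}\varphi(x)\,dx\ge e^{\delta R-\delta^2/2}\,\Phi(-R).
$$
Hence $\delta\le0$. ∎

## 4. Proof of the Theorem

We show that for every $s>0$,
$$
\mathbb P\big(f(Z)\le M-s\big)\le\Phi\Big(-\frac{s}{\sqrt{2\pi}\,m}\Big), \tag{3}
$$
where the right side is read as $0$ if $m=0$. The Theorem follows by taking $s=tm$ if $m>0$, and by letting $s\downarrow0$ if $m=0$.

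Subtracting a constant, assume $M=0$. For $y>0$, let
$$
A=\{f\le-s\},\qquad B=\{f\le y\},\qquad C=\{f<0\}.
$$
Since $f$ is continuous, $A$ and $B$ are closed and $C$ is open. We may assume $\gamma(A)>0$, so that $0<\gamma(A)\le\gamma(C)\le\frac12$. Then the convex function $f$ is nonconstant, hence unbounded above, and so $0<\gamma(B)<1$. The three measures are therefore $\Phi(a),\Phi(b),\Phi(c)$ with $a,b,c$ real and $a\le c\le0$.

For $\frac{y}{s+y}<\lambda<1$, convexity gives $\lambda A+(1-\lambda)B\subset C$. By the Proposition, $\lambda a+(1-\lambda)b\le0$. Letting $\lambda\downarrow\frac{y}{s+y}$ gives $b\le|a|y/s$, that is,
$$
\mathbb P(f(Z)>y)\ge\Phi(-|a|y/s)\qquad\text{for all }y>0 .
$$
Now integrate over $y>0$. The left side integrates to $m<\infty$, so $a\neq0$. Since $\int_0^\infty\Phi(-x)\,dx=1/\sqrt{2\pi}$, we get
$$
m\ge\frac{s}{\sqrt{2\pi}\,|a|}.
$$
Thus $m>0$ and $a\le-s/(\sqrt{2\pi}\,m)$, which is (3). ∎

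## 5. The variance forms

For completeness we derive the versions stated in the abstract and introduction of [PV], in the same way as there.

**Corollary.** *Let $f$ be convex, with $\sigma^2=\operatorname{Var}f(Z)\in(0,\infty)$. Then*
$$
\mathbb P\big(f(Z)\le M-t\sigma\big)\le\tfrac12e^{-t^2/(4\pi)}\quad(t>0),
\qquad
\mathbb P\big(f(Z)\le\mathbb Ef(Z)-t\sigma\big)\le e^{-t^2/15}\quad(t>1).
$$

**Proof.** A median minimizes the mean absolute deviation, so
$$
m\le\mathbb E|f(Z)-M|\le\mathbb E|f(Z)-\mathbb Ef(Z)|\le\sigma .
$$
The first bound follows from (3) and the estimate $\Phi(-x)\le\frac12e^{-x^2/2}$ for $x\ge0$.

Since $\mathbb Ef(Z)\le M+m\le M+\sigma$, the second probability is at most $\frac12e^{-(t-1)^2/(4\pi)}$. Finally, Cauchy–Schwarz gives
$$
t^2\le\Big(4\pi+\frac1{\log2}\Big)\Big(\frac{(t-1)^2}{4\pi}+\log2\Big),
$$
and $4\pi+1/\log2<15$. ∎

## 6. Comparison and credit

The deductions in [PV] and [V] become complete proofs only when a proof of Ehrhard's inequality is added. The main existing routes to it require the following.

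| Route | Main steps |
|---|---|
| Symmetrization [Eh] | Gaussian symmetrizations, preservation of convexity under them, and a limit of iterated symmetrizations |
| Heat flow [B2], developed in [BH, IV] | Smooth approximation of three indicators that preserves their Minkowski relation, a degenerate parabolic equation in $2n$ space variables, and a maximum principle with control at infinity |
| Stochastic game [vH] | A minimax formula over Elliott–Kalton strategies, a time-discretized control with error estimates, and smooth approximation |
| Interpolation [NP] | Ornstein–Uhlenbeck interpolation and a restricted Jensen inequality for correlated Gaussian vectors |
| Variational method [HTW] | Joint concavity of a fiber rearrangement, compactness for convex sets of fixed measure, and identification of minimizing triples |

Here one completed square, one ordinary differential equation and a union bound replace those steps. The price is Itô's formula, which of the routes above only [vH] also uses.

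The technical work disappears because of the budget. It bounds the displacement $U$, so the optimal drift exists without any estimate on $\nabla v$. The process $\Phi(Y_t)$ lies in $[0,1]$, so there are no integrability conditions to check, and Fatou's lemma handles the terminal time. This is why the argument applies to indicator functions directly. Even the variance bound in [C] needs a comparable Itô verification, followed by a Lipschitz approximation of $f$ and an analysis of its moment generating function.

Several ideas come from earlier work.

- Equation (1) is Borell's [B2].
- Averaging optimal drifts driven by the same Brownian motion is Borell's method for the Prékopa–Leindler inequality [B1]. There the energy is penalized in expectation, and one obtains log-concavity. Here it is constrained on every path.
- The factor $\rho_t/r=\exp(-\frac12\int_0^t|\nabla v|^2ds)$ of our optimal drift has the same form as the discount factor at the saddle point of van Handel's game [vH].
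- Eldan [El] used the martingale $p(t,W_t)$ to compare general sets with half-spaces.
- Lemma (i) is a continuous-time counterpart of fully adaptive composition for Gaussian differential privacy [ST, KTH].
- Section 4 is Valettas's comparison with an affine function [V], written without rearrangements or derivatives.

None of these results is used as an input to the proof.
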